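\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ph}{\mathbb{P}_H}
\newcommand{\Pa}{\mathbb{P}_A}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\hn}[1]{\|#1\|_{\dot H^{1/2}}}
\newcommand{\Ec}{\mathcal{E}_\sigma}
\newcommand{\Es}{E_\sigma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent Proof: }

\begin{document}

\title[Water waves near angled crests]{Water waves with surface tension near
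angled crests: a short proof of wellposedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawal proved that the two dimensional capillary-gravity water wave equation can be
solved for a time that depends only on a weighted energy of the data. This energy needs
no Taylor sign condition, and it stays bounded on families of interfaces that approach an
angled crest as the surface tension tends to zero. We give a short proof of the theorem
in its original form. The a priori estimate comes from one real scalar equation for the
curvature. The same estimate, applied to a heat regularization, constructs the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an ideal fluid of unit density that fills a region $\Omega(t)\subset\mathbb C$
of infinite depth, below an asymptotically flat interface $\Sigma(t)$. For irrotational
motion under gravity and surface tension $\sigma$, the velocity $\mathbf v$ and the
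pressure $p$ satisfy
\[
\mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=-i-\nabla p,\quad
\operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0\quad\text{in }\Omega(t),
\qquad p=-\sigma\kappa\quad\text{on }\Sigma(t).
\]
Here $\kappa$ is the curvature, the interface moves with the fluid, and the fluid is at
rest at infinity.

Local wellposedness for large Sobolev data goes back to Wu \cite{Wu97} for $\sigma=0$
and to Beyer and G\"unther \cite{BG98} for $\sigma>0$. See also \cite{Am03}, and
\cite{Wa24} for recent low regularity results with $\sigma$ fixed. Ambrose and Masmoudi
\cite{AM05} and Shatah and Zeng \cite{SZ08} obtained a lifespan that is uniform as
$\sigma\to0$. They use the Taylor sign condition, a positive lower bound for
$-\partial p/\partial n$.

That bound fails at an angled crest. For $\sigma=0$, Kinsey and Wu \cite{KW18} found a
weighted energy estimate that tolerates the degeneracy, and Wu \cite{Wu19} proved
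wellposedness in this regime; see \cite{Ag23} for a refinement. Agrawal \cite{Ag21}
treated $\sigma>0$. He introduced a weighted energy $\Ec$ and showed that the solution
exists for a time depending on $\Ec(0)$ alone. This gives a lifespan of order one for
smoothed crests with curvature of size $\sigma^{-1/3+\ep}$, and it underlies the zero
surface tension limit in \cite{Ag24}.

The purpose of this paper is to reprove that theorem with much less work. The proof in
\cite{Ag21}, which is the only one we know of, uses four complex quasilinear equations
and more than sixty groups of auxiliary bounds. It also develops a separate existence
theory, in other variables and with another energy. We use one real equation, eight
groups of bounds, and the same energy for the a priori estimate and for existence. No
wellposedness theorem or estimate for water waves is quoted. Beyond textbook facts on
Sobolev spaces and the heat equation, the only external result is Calder\'on's
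commutator theorem.

Many ingredients are borrowed. The conformal formulation and the formula for the Taylor
coefficient are Wu's \cite{Wu97}; see also \cite{HIT16}. Shatah and Zeng \cite{SZ08}
base their estimates on the second material derivative of the curvature, and Ming
\cite{Mi24} uses a weighted curvature equation for a contact point problem with
$\sigma=0$. The angle and arc length derivatives are the variables of \cite{Am03,AM05}.
From \cite{KW18,Ag21} we take the choice of weights, the spaces of
Lemma~\ref{lem:prod}, the recovery of a nearly holomorphic function from its imaginary
part, and the way of differentiating the Taylor coefficient.
Proposition~\ref{prop:S}(d) is a variant of a commutator identity used there. All of
these are proved below in the form we need.

In \S\ref{sec:not} we set up the equations, and in \S\ref{sec:res} we state the theorem
and describe the simplifications. The curvature equation is derived in \S\ref{sec:eq}
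and the a priori estimate is proved in \S\ref{sec:ap}. In \S\ref{sec:equiv} we compare
our energy with $\Ec$. The solution is constructed in \S\ref{sec:ex} and
\S\ref{sec:proof}. General inequalities are collected in the appendix,
\S\ref{sec:app}.

\section{Notation and preliminaries}\label{sec:not}

Functions depend on the conformal parameter $\alpha\in\R$, and $f'=\partial f$ is the
derivative in $\alpha$. Let $\mathbb H$ be the Fourier multiplier with symbol
$-\operatorname{sgn}\xi$, and put
\[
\Ph=\tfrac12(1+\mathbb H),\qquad \Pa=\tfrac12(1-\mathbb H),\qquad
\tilde f=i\mathbb Hf,\qquad |D|f=\tilde f'.
\]
The map $f\mapsto\tilde f$ is real, skew-adjoint and isometric on $L^2$. We call
$h\in L^2$ \emph{holomorphic} if $\Pa h=0$, that is, if $h$ lies in the Hardy space of
the lower half plane. We have $|\int \bar fg'|\le\hn f\hn g$, with equality if $f=g$ is
holomorphic. If $F=F_1+iF_2$ with $F_1,F_2$ real, then
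\begin{equation}\label{eq:PaF}
2\Pa F=(F_1-\tilde F_2)+i(F_2+\tilde F_1).
\end{equation}
Hence, both in $L^2$ and in $\Hh$,
\begin{equation}\label{eq:rec}
\|F\|\le2\|\Im F\|+2\|\Pa F\|.
\end{equation}
With $\Delta f=f(\alpha)-f(\beta)$ we define
\[
B(f,g)(\alpha)=\frac1{2\pi}\int\frac{\Delta f\,\overline{\Delta g}}{(\alpha-\beta)^2}\,d\beta,
\qquad Sf=B(f,f)^{1/2}.
\]
The facts $|B(f,g)|\le Sf\,Sg$, $\|Sf\|_2=\hn f$ and $\|Sf\|_\infty\le\|f'\|_2$ from
Proposition~\ref{prop:S}(a) will be used without comment.

\subsection{System}
Let $Z$ be the conformal parametrization of the interface and $Z_t$ the fluid velocity
on it. Put
\[
w=\frac1{Z'},\quad u=\overline{Z_t},\quad c=|w|,\quad
\omega=e^{i\theta}=\frac cw,\quad f_s=\partial_sf=cf',\quad \kappa=\theta_s,\quad
\Theta=2\Ph\kappa=\kappa-i\tilde\kappa .
\]
The water wave system of \cite{Ag21} reads
\begin{equation}\label{eq:sys}
\begin{gathered}
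b=2\Re\Pa(w\bar u),\qquad A=1-2\Im\Pa(\bar uu'),\qquad D_t=\partial_t+b\partial,\\
D_tZ'=\bar u'-b'Z',\qquad D_tu=i-iAw+\sigma w\Theta'.
\end{gathered}
\end{equation}
It is part of the system that the Poisson extensions of $Z'$ and $u$ to the lower half
plane are holomorphic and tend to $1$ and $0$ at infinity, and that the first has no
zeros. One recovers $Z$ from $D_tZ=Z_t$. It need not be injective.

Let $X^r$ be the space of pairs of holomorphic functions in $H^{r+1/2}\times H^r$. Our
unknown will be
\[
U=(\vp,u),\qquad \vp=\log w=\log c-i\theta .
\]
Suppose that $Z'-1,\,w-1\in H^{3.5}$ and $u\in H^3$. The extension of $Z'$ is then
continuous and zero free on the closed half plane. It has a logarithm vanishing at
infinity, which is $O(|Z'-1|)$ and so lies in the Hardy space. Since $\vp'=Z'w'$, we get
$U\in X^3$. Conversely, every $U\in X^3$ gives such data by exponentiation. Regularity
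in time is preserved in both directions, because $\vp(t)-\vp(t_0)$ is the principal
logarithm of $w(t)/w(t_0)$ for $t$ near $t_0$. Multiplication by $w^p=e^{p\vp}$
preserves holomorphic functions for every real $p$.

Write $q=w\bar u'=\lambda+i\mu$ with $\lambda,\mu$ real. Then \eqref{eq:sys} becomes
\begin{equation}\label{eq:U}
\partial_tU=\cF(U):=\big(-b\vp'+b'-q,\ -bu'+i-iAw+\sigma w\Theta'\big).
\end{equation}
Both components are holomorphic. Indeed $h=w\bar u-b=\Ph(w\bar u-\bar wu)$ is
holomorphic and $A=1+i\bar uu'-i\Ph(|u|^2)'$, so
\[
\cF(U)=\big(h\vp'-h',\ hu'+i(1-w)-w\Ph(|u|^2)'+\sigma w\Theta'\big).
\]
By the algebra property of Sobolev spaces, $\cF:X^r\to X^{r-3/2}$ is Lipschitz on
bounded sets for every $r\ge5/2$.

We call $U$ \emph{smooth} if it lies in every $X^r$. For a quantity $G(U)$, let
$dG(U)[V]$ be the right derivative of $G(U+\tau V)$ at $\tau=0$. In \S\ref{sec:eq} and
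\S\ref{sec:ap}, $U$ is an arbitrary smooth state and $\partial_tG$ stands for
$dG(U)[\cF(U)]$. Along a solution this is the usual time derivative, but no solution is
needed to define it.

\section{Main result and discussion}\label{sec:res}

\subsection{Result}
In our notation the energy of \cite{Ag21} is
\begin{align*}
\Ec={}&\sum_{k=0}^2\sigma^k\Big(\|w^{k/2}w^{(k+1)}\|_2^2+\hn{w^{1+k/2}w^{(k+1)}}^2\Big)
+\hn{\sigma\Theta'}^2\\
&+\sigma\|w^{-1/2}w'\|_2^6+\sigma\|w^{-1/2}w'\|_\infty^2\\
&+\|u'\|_2^2+\|w^2u''\|_2^2+\sigma\|w^{1/2}u''\|_2^2+\sigma\|w^{5/2}u'''\|_2^2 .
\end{align*}

\begin{thm}[{Agrawal \cite[Theorem 3.1]{Ag21}}]\label{thm:main}
Let $\sigma>0$, and take initial data for \eqref{eq:sys} with
$(Z'-1,1/Z'-1,Z_t)(0)\in H^{3.5}\times H^{3.5}\times H^3$. Then $\Ec(0)$ is finite, and
there are $T,C_1>0$, determined by $\Ec(0)$ alone, with the following property. The
system has exactly one solution on $[0,T]$ with these data and with
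\[
(Z'-1,1/Z'-1,Z_t)\in C^l\big([0,T],H^{3.5-\frac32l}\times H^{3.5-\frac32l}\times
H^{3-\frac32l}\big),\qquad l=0,1.
\]
This solution satisfies $\Ec(t)\le C_1$ on $[0,T]$.
\end{thm}

\subsection{Discussion}
The difficulty is that no constant may depend on $\sigma$ or on $\inf c$. Three choices
shorten the argument.

\step{1) A real equation.}
The top order equation of \cite{Ag21} is for the complex velocity gradient. Its source
term contains derivatives of $D_tA$ and of commutators of $D_t$ with $\mathbb H$, and
is estimated by going back to the equations. We use the equation for $\kappa$, without
projecting it. It follows from local differentiation, and $D_tA$ is needed only in
$L^\infty$. The three expressions $D_t\kappa$, $\sqrt{\sigma c}\,(D_t\kappa)'$ and
$\sqrt\sigma c^{-3/2}D_t\kappa$ provide all the kinetic terms of the energy. Holomorphic
quantities are recovered from real ones at a fixed time.

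\step{2) A Lipschitz weight.}
The energy bounds the Lipschitz constant of $\rho=\sqrt{\sigma c}$. By Calder\'on's
theorem, $\rho\partial$ therefore commutes with $\Pa$ up to a bounded operator. Counting
derivatives in terms of $\rho\partial$ replaces most of the individual weighted bounds
by the single rule \eqref{eq:rule}.

\step{3) One energy.}
Adding $\ep U''$ to \eqref{eq:U} gives a semilinear heat equation that preserves
holomorphy. On bounded subsets of $X^3$, the new term increases our energy at a rate at
most $C\ep$. So the weighted estimate itself gives approximate solutions on all of
$[0,T]$, and no higher order energies are required.

\section{The quasilinear equation}\label{sec:eq}

Put
\[
\rho=\sqrt{\sigma c},\qquad \delta=\rho\partial,\qquad \ell=\sigma^{1/3},\qquad
\gamma=\delta\vp,\qquad \eta=c\vp'=\omega w'=c'-i\kappa .
\]
We note the identities
\begin{equation}\label{eq:id}
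\rho\eta=c\gamma,\qquad 2\rho'=\frac{\rho c'}c=\frac{\sigma c'}\rho=\Re\gamma,\qquad
\delta\omega=-i\omega\Im\gamma,\qquad |q|=c|u'|.
\end{equation}
The first equation in \eqref{eq:U} says that $D_t\vp=b'-q$. Hence
\begin{equation}\label{eq:comm}
\begin{gathered}
D_t\theta=\mu,\qquad D_tc=(b'-\lambda)c,\\
[D_t,\partial]=-b'\partial,\qquad [D_t,\partial_s]=-\lambda\partial_s,\qquad
[D_t,\delta]=-\tfrac12(b'+\lambda)\delta .
\end{gathered}
\end{equation}
Since $q_s=\bar\omega c^2\bar u''+\eta q$, it follows that
\begin{equation}\label{eq:m}
m:=D_t\kappa=\mu_s-\lambda\kappa=-\Im(\omega c^2u'')+c'\mu-2\kappa\lambda .
\end{equation}
The second equation in \eqref{eq:U} says that $D_t\bar u+i=\omega(\sigma\kappa_s+ia)$,
where $a=Ac+\sigma\tilde\kappa_s$. Here and below the tilde is applied before any
derivative. From $q=\bar\omega\bar u_s$ we get
$D_tq+q^2=(\partial_s+i\kappa)(\sigma\kappa_s+ia)$, that is,
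\begin{equation}\label{eq:mu}
D_t\lambda=\sigma\kappa_{ss}-\kappa a+\mu^2-\lambda^2,\qquad
D_t\mu=a_s+\sigma\kappa\kappa_s-2\lambda\mu .
\end{equation}
Insert these in $D_tm=(D_t\mu)_s-\lambda\mu_s-\kappa D_t\lambda-\lambda m$. The two
terms $\sigma\kappa\kappa_{ss}$ cancel, leaving
\[
D_tm=a_{ss}+\kappa^2a+\sigma\kappa_s^2-2\lambda_s\mu-4\lambda\mu_s+\kappa(2\lambda^2-\mu^2).
\]
Expanding $a$ gives our main equation:
\begin{gather}
D_tm=Ac^2c''+\sigma\tilde\kappa_{sss}+\cR,\label{eq:main}\\
\begin{split}
\cR={}&c^3A''+3c^2c'A'+Ac|\eta|^2+\rho\kappa^2\delta\tilde\kappa+c(\delta\kappa)^2\\
&-2\lambda_s\mu-4\lambda\mu_s+\kappa(2\lambda^2-\mu^2).
\end{split}\notag
\end{gather}
Finally, Proposition~\ref{prop:S}(f) turns the definitions of $A$ and $b$ into
\begin{equation}\label{eq:Ab}
A=1+B(u,u)\ge1,\qquad b'=2\lambda+2\Im B(w,u).
\end{equation}

\section{Main a priori estimate}\label{sec:ap}

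Define the real functions
\begin{gather*}
x_0=m,\qquad x_1=\delta m,\qquad x_2=\rho c^{-2}m,\\
y_0=c\kappa,\qquad y_1=\rho\kappa_s,\qquad
y_2=\sigma\kappa_{ss}=c\rho^2\kappa''+2\rho'y_1,\qquad y_3=\sigma\kappa',
\end{gather*}
and the energy $\Es=E_{\sigma,0}+E_{\sigma,1}$, where
\begin{align*}
E_{\sigma,0}&=\|w'\|_2^2+\|u'\|_2^2+\|\gamma/\ell\|_2^2+\|\gamma\|_\infty^2,\\
E_{\sigma,1}&=\sum_{j=0}^2\|x_j\|_2^2+\sum_{j=0}^1\int A(Sy_j)^2+\sum_{j=1}^3\hn{y_j}^2 .
\end{align*}
The three sums are the kinetic, gravitational and capillary parts.

\begin{thm}\label{thm:ap}
For every $M$ there is a constant $C(M)$, independent of $\sigma$, such that every
smooth $U$ with $\Es(U)\le M$ satisfies
\[
d\Es(U)[\cF(U)]\le C(M),\qquad \|b'-q\|_\infty\le C(M).
\]
\end{thm}

Fix such a $U$. In this section the constants in $\lesssim$ and $O(\cdot)$ depend only on
$M$. A statement such as $f\in L^2$ means $\|f\|_2\lesssim1$, and likewise for other
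spaces. All norms that occur are finite, so terms may be absorbed. By \eqref{eq:id},
\begin{equation}\label{eq:pt}
\rho|\eta|\lesssim c,\qquad |\delta c|\lesssim c,\qquad |\rho'|+|\delta\omega|\lesssim1.
\end{equation}
We use two norms, which correspond to $\mathcal C$ and $\mathcal W$ in \cite{Ag21}:
\[
\|f\|_Y=\|f\|_2+\hn{cf},\qquad \|\nu\|_W=\|\nu\|_\infty+\|c\nu'\|_2 .
\]
Each power $\omega^p=e^{ip\theta}$ is in $W$. This fact and the next two lemmas use only
that $w'\in L^2$ and $\gamma\in L^\infty$.

\begin{lem}\label{lem:prod}
We have $\|cSf\|_2\lesssim\|f\|_Y$ and $\|cS\nu\|_\infty\lesssim\|\nu\|_W$. Moreover
\[
\|\nu f\|_Y\lesssim\|\nu\|_W\|f\|_Y,\qquad \|cfg\|_2\lesssim\|f\|_Y\|g\|_Y .
\]
\end{lem}
\begin{proof}
Since $\|Sc\|_\infty\le\|c'\|_2\lesssim1$, the first three claims follow from these
cases of Proposition~\ref{prop:S}(b):
\begin{gather*}
\|cSf\|_2\le\hn{cf}+\|fSc\|_2,\qquad cS\nu\le\|(c\nu)'\|_2+\|\nu\|_\infty Sc,\\
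\hn{c\nu f}\le\|\nu\|_\infty\hn{cf}+\|f\,cS\nu\|_2 .
\end{gather*}
Proposition~\ref{prop:S}(c) gives $\|cf^2\|_2\lesssim\|f\|_2\|cSf\|_2$. The last claim
follows by Cauchy--Schwarz.
\end{proof}

\begin{lem}\label{lem:hol}
Let $h$ be holomorphic and in every $H^r$. Fix $p\in\R$ and a power $\nu$ of $\omega$.
Then
\begin{enumerate}
\item[(a)] $\hn{\Pa(\nu c^{p+1}h)}\lesssim\|c^ph\|_2$,
\item[(b)] $\|\Pa(\nu\rho c^ph')\|_2\lesssim\|c^ph\|_2$,
\item[(c)] $\|\Pa(\nu c^{p+2}h')\|_2\lesssim\|\eta\|_Y\|c^ph\|_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $g=w^ph$ and $\nu_1=\nu\omega^p$. Then $g$ is holomorphic and $|g|=c^p|h|$. The
three functions to be projected are
\[
\nu_1cg,\qquad \nu_1\rho g'-p\nu_1\gamma g,\qquad \nu_1c^2g'-p\nu_1c\eta g .
\]
For (a) use \eqref{eq:C1} and $(\nu_1c)'\in L^2$. For (b) use \eqref{eq:C5} and
$(\nu_1\rho)',\gamma\in L^\infty$. For (c) use \eqref{eq:C2}. Here $(\nu_1c^2)'$ is a
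linear combination of $c\nu_1\eta$ and $c\nu_1\bar\eta$, whose $\Hh$ norms are
$O(\|\eta\|_Y)$.
\end{proof}

Derivatives of the weights are handled by the following bookkeeping. Let
$\gamma_j=\rho^j\vp^{(j)}$ for $j\ge1$, so that $\gamma_1=\gamma$. A \emph{monomial of
degree $d$} is a power of $\omega$ times a product of factors $\gamma_j$ or
$\bar\gamma_j$ whose indices sum to $d$. Let $\cM_d$ be the span of these monomials.
Only finitely many of them will occur, always with universal coefficients. From
\eqref{eq:id} and $\delta\gamma_j=\gamma_{j+1}+j\rho'\gamma_j$ we obtain
\begin{equation}\label{eq:rule}
\partial^j\big(c^p\rho^n\cM_d\big)\subset c^p\rho^{n-j}\cM_{d+j}.
\end{equation}
For $k=0,1,2$ put
\[
\cG_k=c\rho^{-1}\cM_{k+1},\qquad \eta_k=c\rho^k\vp^{(k+1)}\in\cG_k,\qquad
\Theta_k=\rho^k\Theta^{(k)} .
\]
Let $\cL_0=0$, and $\cL_k=\gamma\cG_{k-1}+\bar\gamma\cG_{k-1}$ for $k=1,2$. A monomial
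of degree at most three with more than one factor contains $\gamma$ or $\bar\gamma$.
Therefore $\cG_k$ is spanned by $\cL_k$ and the functions $\omega^p\eta_k$,
$\omega^p\bar\eta_k$. For the same reason,
\begin{equation}\label{eq:tri}
\eta_k\equiv\rho^k\eta^{(k)}\equiv\omega\rho^kw^{(k+1)}\pmod{\cL_k}.
\end{equation}

\subsection{Quantities controlled by the energy}\label{sec:quant}\leavevmode

\step{1)} $\rho^k\kappa^{(k)}\in L^2$ for $k=0,1,2$.
\pf For $k=0$ use $|\kappa|\le|w'|$. The other two cases follow in turn from
\[
\int y_3y_0'=\int\rho\kappa'\,(\rho\kappa'+2\rho'\kappa),\qquad
\int y_2y_3'=\int\rho^2\kappa''\,(\rho^2\kappa''+2\rho'\rho\kappa'),
\]
since all $y_j$ are in $\Hh$ and so the left sides are $O(1)$.

\step{2)} $\gamma,\rho'\in W$. Also $\cG_k\subset Y$ and $\Theta_k\in Y$ for $k=0,1,2$.
\pf We have $\Im(i\Theta_k)=\rho^k\kappa^{(k)}$, and
$\Im\eta_k\equiv-\rho^k\kappa^{(k)}$ modulo $\cL_k$. Clearly $\eta_0,\Theta_0\in L^2$.
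For $k=1,2$, Lemma~\ref{lem:hol}(b) gives $\|\Pa\eta_k\|_2\lesssim\|\eta_{k-1}\|_2$ and
$\|\Pa\Theta_k\|_2\lesssim\|\Theta_{k-1}\|_2$. By \eqref{eq:rec}, 1) and induction on
$k$, we get $\cG_k\subset L^2$ and $\Theta_k\in L^2$.

In particular $c\gamma'\in\cG_1\subset L^2$, so $\gamma,\rho'\in W$. The bounds on
$y_0,y_1,y_2$ now give $\rho^k\kappa^{(k)}\in Y$. By Lemma~\ref{lem:hol}(a),
$\Pa(c\eta_k)$ and $\Pa(c\Theta_k)$ are in $\Hh$. By Lemma~\ref{lem:prod},
$\cG_{k-1}\subset Y$ implies $\cL_k\subset Y$. So the same induction, with
\eqref{eq:rec} in $\Hh$, finishes the proof.

\step{3)} $\ell^2\Theta'\in L^2$ and $\sigma\Theta'\,\delta\eta\in L^2$.
\pf Interpolation gives
$\|\ell^2\Theta'\|_2\le\|\Theta\|_2^{1/3}\hn{\sigma\Theta'}^{2/3}$, and
$\hn{\sigma\Theta'}^2=2\hn{y_3}^2$. It remains to show $\ell g\in L^\infty$ for
$g=\delta\eta$. By 2), $g,\delta g\in L^2$. Let $J=\|\rho c^{-1}g^2\|_2$. Integration by
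parts and \eqref{eq:pt} give
\[
J^2=-\int\eta\,\big(\rho^3c^{-2}|g|^2\bar g\big)'
\lesssim\int\rho c^{-1}|g|^2\big(|g|+|\delta g|\big)\lesssim J .
\]
Hence $\sigma\|g\|_\infty^3\le3\sigma\int|g|^2|g'|=3\int\rho c^{-1}|g|^2|\delta g|\lesssim1$.

\step{4)} $\rho u'',\,c^2u'',\,\rho c^2u'''\in L^2$. Also $q,\delta q\in W$,
$\rho cu''\in L^\infty$ and $u'\in Y$.
\pf From \eqref{eq:m} and \eqref{eq:pt} we have, pointwise,
\begin{equation}\label{eq:x}
\begin{gathered}
x_0=-\Im(\omega c^2u'')+O(|\eta q|),\qquad x_2=-\Im(\omega\rho u'')+O(|u'|),\\
x_1=-\Im(\omega\rho c^2u''')+O\big(|c^2u''|+|q_s|+|q\,\delta\eta|\big).
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{eq:q}
\|q\|_\infty^2\le2\|u'\|_2\|q_s\|_2,\qquad
\|q_s\|_2\le\|c^2u''\|_2+\|\eta\|_2\|q\|_\infty .
\end{equation}
The formula for $x_0$, \eqref{eq:rec} and Lemma~\ref{lem:hol}(c) give
$\|c^2u''\|_2\lesssim1+\|q\|_\infty$. With \eqref{eq:q} this yields $q\in W$ and
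$c^2u''\in L^2$. The formulas for $x_2$ and $x_1$, with Lemma~\ref{lem:hol}(b), then
give $\rho u'',\rho c^2u'''\in L^2$.

Next, $\delta q=\gamma q+\rho w\bar u''$ and $|(\rho w)'|\lesssim c$. So
$c^{-1}\delta q$ and $c(\delta q)'$ are in $L^2$, and
$\|\delta q\|_\infty^2\le2\int|\delta q||(\delta q)'|\lesssim1$. Thus $\delta q\in W$
and $\rho cu''\in L^\infty$. Finally, $wu'$ is holomorphic, so
$\hn{wu'}^2\le\|u'\|_2\|c(wu')'\|_2\lesssim1$. Hence $\bar\omega u'\in Y$, and so
$u'\in Y$.

\step{5)} $b'\in W$, $\delta b'\in L^\infty$, and $\ell b'',\ell q'\in L^2$.
\pf By \eqref{eq:Ab} and 4), it suffices to prove the first two claims with
$B=B(w,u)$ in place of $b'$. Proposition~\ref{prop:S}(a),(d) gives
\begin{gather*}
|B|\le Sw\,Su,\qquad |cB'|\le cS(w')\,Su+Sw\,cS(u'),\\
|\delta B|\lesssim S(\delta w)\,Su+Sw\,S(\delta u)+Sw\,Su .
\end{gather*}
These suffice, since $w',u'\in Y$ and $(\delta w)',(\delta u)'\in L^2$.

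For the last claim, $(\ell c)^3=\rho^2c^2$ gives $\ell c\le\rho+c^2$, so
$\ell cu''\in L^2$. Also
\[
\|\ell w'\|_\infty^2+\hn{\ell w'}^2\le3\ell^2\int|w'w''|
=3\int|\gamma/\ell|\,|\rho w''|\lesssim1 .
\]
This bounds $\ell q'$ and the first two terms of
$\ell b''=2\ell\Re\Pa(w\bar u''+2w'\bar u'+\bar uw'')$. By \eqref{eq:C3} the third has
norm $O(\|u'\|_2\hn{\ell w'})$.

\step{6)} $cA',\,\rho cA'',\,c^3A'',\,\rho c^3A''',\,(D_tu)'\in L^2$ and
$A,\,c^2A',\,D_tA\in L^\infty$.
\pf By \eqref{eq:Ab}, $A\in L^\infty$. Let $K=\Pa(\bar uu')$, so that $A=1-2\Im K$. By
\eqref{eq:C1}, $K\in\Hh$. We show that $f=w\psi K^{(n)}\in L^2$ for
\[
(\psi,n)=(1,1),\quad(\sqrt\sigma w^{1/2},2),\quad(w^2,2),\quad(\sqrt\sigma w^{5/2},3),
\]
in this order. In each case $\psi$ is a multiple of some $w^p$, and $h=\psi u^{(n)}$ is
holomorphic and in $L^2$ by 4).

Multiplication by $w\psi$ preserves holomorphic functions, so
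$\Pa f=\Pa\big(w\psi(\bar uu')^{(n)}\big)$. Each Leibniz term in which $\bar u$ is
differentiated has modulus $|qh|$ or $|\rho cu''||c^2u''|$, and so is in $L^2$. Since
$w\bar u-b$ is holomorphic, the remaining term is
\[
\Pa\big(\bar uw\psi u^{(n+1)}\big)=\Pa(bh')-p\,\Pa(\bar u\,w'h).
\]
This is in $L^2$ by \eqref{eq:C5} and \eqref{eq:C4}.

For the other half we have $\overline{\Ph f}=\Pa(\bar w\bar\psi\bar K^{(n)})$, where
$\bar w=\omega c$ and $\bar K$ is holomorphic. In the first case \eqref{eq:C3} bounds
this by $C\|w'\|_2\hn K$. In the second and third, Lemma~\ref{lem:hol}(b),(c) bounds it
by $C\|cK'\|_2$. In the fourth, Lemma~\ref{lem:hol}(b) bounds it by $C\|c^3K''\|_2$.
This proves the four $L^2$ bounds on $A$.

Next, $\|c^2A'\|_\infty^2\le2\|cA'\|_2\|c(c^2A')'\|_2\lesssim1+\|c^2A'\|_\infty$. By
\eqref{eq:sys},
\[
|(D_tu)'|\le|cA'|+A|w'|+|\Theta_2|+|\gamma\Theta_1|\in L^2 .
\]
Proposition~\ref{prop:S}(d) now gives
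$|D_tA|\le2S(D_tu)Su+3\|b'\|_\infty(Su)^2\lesssim1$.

\step{7)} Let $F=cf$ or $F=c\rho'f$, where $f$ is one of the $\eta_k$ or $\Theta_k$.
Then $c(\Pa F)'\in L^2$ and $c\rho(\Pa F)''\in L^2$.
\pf Since $c=\omega w$, we can write $F=c\nu h$ with $h\in Y$ holomorphic and
$\nu\in\cM_d$, $d\le1$. In particular $F\in\Hh$. For $n=1,2$,
\[
c\rho^{n-1}\Pa F^{(n)}=[c\rho^{n-1},\Pa]F^{(n)}+\sum_{j=0}^n\binom nj\Pa\big(a_jh^{(j)}\big),
\qquad a_j=c\rho^{n-1}(c\nu)^{(n-j)} .
\]
By \eqref{eq:rule} and 2),
\[
(c\rho^{n-1})^{(n)}\in\cG_{n-1}\subset L^2,\qquad
a_j^{(j)}\in c\,\cG_{n-1+d}\subset\Hh .
\]
Apply \eqref{eq:C3} to the commutator and \eqref{eq:C2} to the sum.

\step{8)} $\cR,\ \delta\cR,\ \rho c^{-2}\cR\in L^2$.
\pf Let $g=|\eta|+|\delta\eta|+|\delta^2\eta|+|\Theta_1|+|\Theta_2|$. By 2) and
Lemma~\ref{lem:prod}, $g$ and $cg^2$ are in $L^2$. The product rule, \eqref{eq:pt} and
$A,c^2A',q,\delta q\in L^\infty$ give the following pointwise bounds, up to constants,
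for the terms $f$ of $\cR$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
f&|f|+|\delta f|&\rho c^{-2}|f|\\ \hline
c^3A''&|c^3A''|+|\rho c^3A'''|&|\rho cA''|\\
c^2c'A'&g+|c^3A''|&|cA'|\\
Ac|\eta|^2&g+cg^2&g\\
\rho\kappa^2\delta\tilde\kappa&cg^2&g\\
c(\delta\kappa)^2&cg^2&|\sigma\Theta'\,\delta\eta|\\
\lambda_s\mu,\ \lambda\mu_s&|q_s|+|c(\delta q)'|&|u'|\\
\kappa(2\lambda^2-\mu^2)&g&|u'|
\end{array}
\]
Every entry is in $L^2$ by 2), 3), 4) and 6).

\subsection{Closing the energy estimate}
Items 4) and 5) give $b'-q\in L^\infty$, so it remains to bound $\partial_t\Es$. We use
$\partial_t\int f=\int(D_tf+b'f)$ throughout.

\subsubsection*{Controlling $E_{\sigma,0}$}
By \eqref{eq:comm},
\begin{gather*}
D_tw'=w(b'-q)'-qw',\qquad D_tu'=(D_tu)'-b'u',\\
D_t\gamma=\delta(b'-q)-\tfrac12(b'+\lambda)\gamma .
\end{gather*}
By 4), 5) and 6), the first two are in $L^2$ and the third is in $L^\infty$. Also
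$D_t\gamma/\ell\in L^2$, because $\rho/\ell=\sqrt{\ell c}\le\ell+c$. This handles the
three $L^2$ norms. For the last term, $\gamma+\tau\partial_t\gamma$ equals
$\gamma(\alpha-\tau b)+\tau D_t\gamma$ up to an error that is uniformly $o(\tau)$. Hence
$\partial_t\|\gamma\|_\infty\le\|D_t\gamma\|_\infty$, and
$\partial_tE_{\sigma,0}\le C(M)$.

\subsubsection*{Controlling $E_{\sigma,1}$}
We claim that
\begin{equation}\label{eq:sym}
\begin{aligned}
D_tx_0&\approx-Ac|D|y_0+(c\rho|D|y_1)',&\qquad D_ty_0&\approx cx_0,\\
D_tx_1&\approx-Ac|D|y_1+\rho(c|D|y_2)',&D_ty_1&\approx cx_1=c\rho x_0',\\
D_tx_2&\approx c\rho(|D|y_3)',&D_ty_2&\approx c(\rho x_1)',\\
&&D_ty_3&\approx(c\rho x_2)'.
\end{aligned}
\end{equation}
Here $\approx$ means equality up to an error of norm $O(1)$, in $L^2$ for the left
column and in $\Hh$ for the right column.

By \eqref{eq:comm}, the four errors in the right column are exactly
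\[
(b'-\lambda)y_0,\qquad \tfrac12(b'-3\lambda)y_1,\qquad
-2\lambda y_2-(\delta\lambda)y_1,\qquad -b'y_3 .
\]
The first three are in $\Hh$ by Lemma~\ref{lem:prod}, since
$b',\lambda,\delta\lambda\in W$ and $y_j/c\in Y$ for $j\le2$. For the fourth,
Proposition~\ref{prop:S}(b), 3) and 5) give
\[
\hn{b'y_3}\le\|b'\|_\infty\hn{y_3}+\|\ell b''\|_2\|\ell^2\kappa'\|_2\lesssim1 .
\]

We turn to the left column, so that $\approx$ now refers to $L^2$. Put
$z_1=\rho\tilde\kappa_s$ and $z_2=\sigma\tilde\kappa_{ss}$. Commuting $D_t$ with
$\delta$ and with $\rho c^{-2}$ produces bounded multiples of $x_1$ and $x_2$. Also
$(\delta A)c^2c''=(c^2A')(\rho c'')$ and $A\rho c''$ are in $L^2$. So \eqref{eq:main}
and 8) give
\begin{equation}\label{eq:Dx}
D_tx_0\approx Ac^2c''+cz_2',\qquad D_tx_1\approx A\delta(c^2c'')+\rho(cz_2')',\qquad
D_tx_2\approx\rho c^{-1}z_2' .
\end{equation}
Item 7) applies to the four functions
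\begin{align*}
c\eta_0&=cc'-iy_0,& c(\eta_1+2\rho'\eta_0)&=c\rho c''-iy_1,\\
c\Theta_1&=y_1-iz_1,& c(\Theta_2+2\rho'\Theta_1)&=y_2-iz_2 .
\end{align*}
By \eqref{eq:PaF}, it follows that $ce'$ and $c\rho e''$ are in $L^2$ for each of
\[
e=cc'+\tilde y_0,\qquad c\rho c''+\tilde y_1,\qquad \tilde y_1-z_1,\qquad \tilde y_2-z_2 .
\]
By \eqref{eq:pt}, so are $(c\rho e')'$ and $\rho(ce')'$. Using
$\rho z_1'=z_2+\rho'z_1$, we obtain
\begin{align*}
c^2c''&=c(cc')'-c(c')^2\approx-c|D|y_0,\\
\delta(c^2c'')&=c(c\rho c'')'+\tfrac12cc'\rho c''\approx-c|D|y_1,\\
cz_2'&=(c\rho z_1')'-c'z_2-(c\rho')'z_1-\tfrac12c'\rho z_1'\approx(c\rho|D|y_1)',\\
\rho(cz_2')'&\approx\rho(c|D|y_2)' .
\end{align*}
Each discarded product has the form $cfg$ with $f,g\in Y$, and so is in $L^2$. Indeed
$c'\in\cG_0$ and $\rho c'',(c\rho')'\in\cG_1$, while $z_1/c$, $z_2/c$ and $\rho z_1'/c$
are in $Y$ by 2). Lastly, by 2) and 3),
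\[
\rho c^{-1}z_2'=c\rho\,\sigma\tilde\kappa'''+6\rho'\rho^2\tilde\kappa''
+4(\rho')^2\rho\tilde\kappa'+\rho c''\,\sigma\tilde\kappa'\approx c\rho(|D|y_3)' .
\]
Substituting in \eqref{eq:Dx} proves \eqref{eq:sym}.

Let $V=1$ or $V=A$. Since $V,D_tV,b'\in L^\infty$, Proposition~\ref{prop:S}(d) gives
\[
\tfrac12\partial_t\int V(Sy_j)^2=\int V\,B(D_ty_j,y_j)+O(1).
\]
Errors in $D_ty_j$ that lie in $\Hh$ change this by $O(1)$. Since $A\in W$, we have
$cSA\in L^\infty$. So Proposition~\ref{prop:S}(e) gives
\[
\int A\,B(cx_j,y_j)=\int Acx_j|D|y_j+O(1),\qquad j=0,1 .
\]
These two terms cancel the terms containing $A$ in $\int x_0D_tx_0+\int x_1D_tx_1$. What
remains of $\frac12\partial_tE_{\sigma,1}$ is, up to $O(1)$,
\[
\int\big(x_0\cdot c\rho|D|y_1\big)'+\int\big(\rho x_1\cdot c|D|y_2\big)'
+\int\big(c\rho x_2\cdot|D|y_3\big)'=0 .
\]
This proves Theorem~\ref{thm:ap}.\qed

\section{Equivalence of the energies and the Sobolev norm}\label{sec:equiv}

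Both $\Es$ and $\Ec$ are finite and locally Lipschitz on $X^3$, since $H^1$ multiplies
$H^{1/2}$ and $L^2$. By density, it suffices to prove the next two statements for smooth
$U$.

\begin{prop}\label{prop:equiv}
Let $U\in X^3$. If one of $\Es(U)$ and $\Ec(U)$ is at most $M$, then the other is at
most a constant $C(M)$ that is independent of $\sigma$.
\end{prop}
\begin{proof}
We keep the conventions of \S\ref{sec:ap}. Note that
\[
\sigma\|w^{-1/2}w'\|_\infty^2=\|\gamma\|_\infty^2,\qquad
\sigma\|w^{-1/2}w'\|_2^6=\|\gamma/\ell\|_2^6,\qquad \hn{\sigma\Theta'}^2=2\hn{y_3}^2 .
\]
So either hypothesis bounds $E_{\sigma,0}$ and $\hn{y_3}$, and Lemma~\ref{lem:prod} is
available. Powers of $\omega$ multiply $Y$, so the sum over $k$ in $\Ec$ is comparable
to $\sum_k\|\rho^kw^{(k+1)}\|_Y^2$. If $\Es\le M$, items 2) and 4) of
\S\ref{sec:quant} therefore bound $\Ec$.

Suppose that $\Ec\le M$. Then \eqref{eq:tri} and induction on $k$ give
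$\cG_k\subset L^2$. Hence $\gamma\in W$, and the same induction gives
$\cG_k\subset Y$. Thus $y_k\in c\,\cG_k\subset\Hh$ for $k\le2$. By \eqref{eq:q} we have
$q\in W$, so \eqref{eq:x} bounds the $x_j$. Finally $A\in L^\infty$ by \eqref{eq:Ab}.
\end{proof}

\begin{lem}\label{lem:sob}
Let $U\in X^3$ with $\Es(U)\le M$ and $\|\vp\|_\infty\le N$. Then, with
$C=C(\sigma,M,N)$,
\[
\|U'\|_{X^2}\le C,\qquad \|\cF(U)\|_2\le C(1+\|U\|_2).
\]
\end{lem}
\begin{proof}
Now $e^{-N}\le c\le e^N$, so each power of $c$ has $W$ norm at most $C$. The bounds
$\eta_k\in Y$ and item 4) give the first claim. In particular $\vp',w',u'$ are bounded
in $L^2\cap L^\infty$, and $\Theta'$ is bounded in $L^2$. The second claim follows from
\eqref{eq:U}, because $\|b\|_{H^1}\le2\|w\bar u\|_{H^1}$,
$\|A-1\|_2\le2\|\bar uu'\|_2$ and $|w-1|\le C|\vp|$.
\end{proof}

\section{Existence in Sobolev spaces}\label{sec:ex}

This section prepares the construction of the solution. Here $\sigma$ is fixed, all
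states satisfy $\|U\|_{X^3}\le R$, and constants may depend on $\sigma$ and $R$. From
now on $\partial_t$ is the actual time derivative. Let $\nu=\omega^pc^n$ and let $h$ be
holomorphic. Then \eqref{eq:rec}, \eqref{eq:C5} and \eqref{eq:C1} give
\begin{equation}\label{eq:ell}
\|h'\|_2\lesssim\|\Im(\nu h')\|_2+\|h\|_2,\qquad
\hn h\lesssim\hn{\Im(\nu h)}+\|h\|_2 .
\end{equation}

\subsection{A priori estimate for differences}

\begin{prop}\label{prop:diff}
Let $U,\hat U\in C([0,T],X^{5/2})\cap C^1([0,T],X^1)$ have $X^3$ norm at most $R$ at
every time. Suppose that $\partial_tU-\cF(U)$ and $\partial_t\hat U-\cF(\hat U)$ have
$X^1$ norm at most $\ep\in[0,1]$. Then
\[
\sup_{[0,T]}\|U-\hat U\|_{X^1}\le C(\sigma,R,T)\big(\|U(0)-\hat U(0)\|_{X^1}+\ep\big).
\]
\end{prop}
\begin{proof}
Write $\dot f=f(U)-f(\hat U)$ and $d=\|\dot U\|_{X^1}$. Undotted coefficients, and
$D_t$, belong to $U$. We have
\[
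\|\dot w\|_{H^{3/2}}+\|\dot c\|_{H^{3/2}}+\|\dot b\|_{H^1}+\|\dot A\|_{H^1}
+\|\dot\kappa\|_{H^{1/2}}+\|\dot q\|_2\lesssim d .
\]
These follow from Sobolev product estimates, together with \eqref{eq:C5} for the term
$\Pa(\bar u\dot u'')$ in $\dot A'$. Hence $\|\partial_t\dot U\|_{H^{-1}}\lesssim d+\ep$.

The map $U\mapsto(\kappa,\mu)$ is smooth from $X^1$ to $H^{1/2}\times L^2$. So the
equations \eqref{eq:m} for $\kappa$ and \eqref{eq:mu} for $\mu$, which extend to $X^3$
by density, hold with errors $O(\ep)$ in these spaces. Subtracting them gives
\begin{align*}
D_t\dot\kappa&=c\dot\mu'-\kappa\dot\lambda+O_{H^{1/2}}(d+\ep),\\
D_t\dot\mu&=\sigma c(c|D|\dot\kappa)'+\sigma c\kappa\dot\kappa'+O_{L^2}(d+\ep).
\end{align*}
Here we used the bounds above, and that $(\kappa,q)$ is bounded in $H^{5/2}\times H^2$
for both states. Define
\[
E_\Delta=\int\frac{\dot\mu^2}{c}+\sigma\hn{\dot\kappa}^2
+2\sigma\int\frac{\kappa\dot\kappa^2}{c}+C_2\|\dot U\|_2^2 .
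\]
Up to errors of size $O(\|\dot\vp\|_{H^1})$ in $H^{1/2}$ and $L^2$ respectively,
$\dot\kappa=-\Im(c\dot\vp')$ and $\dot\mu=-\Im(\bar w\dot u')$. The third term of
$E_\Delta$ is $O(\|\dot\vp\|_{H^1}^2)$, and
$\|\dot\vp\|_{H^1}\le d^{2/3}\|\dot\vp\|_2^{1/3}$. By \eqref{eq:ell}, $E_\Delta$ is
therefore comparable to $d^2$ once the constant $C_2$ is large enough.

We differentiate $E_\Delta$, using Proposition~\ref{prop:S}(d) for the second term.
Derivatives of the coefficients contribute $O(d^2)$, since $D_tc$ is bounded in
$L^\infty$, $D_t\kappa$ is bounded in $L^2$, and $H^{1/2}\subset L^4$. The leading terms
$\sigma\int\dot\mu(c|D|\dot\kappa)'$ and $\sigma\int c\dot\mu'|D|\dot\kappa$ cancel. Up
to $O(d^2+\ep d)$, we are left with
\[
\frac1{2\sigma}\frac{dE_\Delta}{dt}
=\int\kappa\dot\mu\dot\kappa'-\int\kappa\dot\lambda|D|\dot\kappa
+2\int\kappa\dot\kappa\dot\mu'
=\int\big(i\mathbb H(\kappa\dot\lambda)-\kappa\dot\mu\big)\dot\kappa' .
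\]
By \eqref{eq:PaF}, the bracket equals $2\Im\Pa(\kappa\overline{\dot q})$. Now
$\kappa\overline{\dot q}=\kappa\bar w\dot u'+O_{H^1}(d)$, so by \eqref{eq:C1} the
bracket has $\Hh$ norm $O(d)$. Thus $dE_\Delta/dt\lesssim E_\Delta+\ep^2$, and
Gronwall's inequality concludes the proof.
\end{proof}

\subsection{A priori estimate for approximate solutions}
Only two terms of $\Es$ are of top order. Put $G(U)=(y_2,x_1)$ and
$|(y,x)|_*^2=\hn y^2+\|x\|_2^2$, with inner product $\langle\cdot,\cdot\rangle_*$. Write
\[
\Es=|G|_*^2+E^\flat .
\]
The functional $E^\flat$ involves at most $\vp''$ in $H^{1/2}$ and $u''$ in $L^2$, so it
is Lipschitz on bounded subsets of $X^2$. For $V=(V_1,V_2)$ define
\[
\Lambda_UV=-\big(\Im(\sigma c^3V_1'''),\ \Im(\omega\rho c^2V_2''')\big).
\]
Each term of $G(U)-\Lambda_UU$ contains at most one second derivative of $U$ and no
higher one. So this map is Lipschitz from bounded subsets of $X^2$ to
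$H^{1/2}\times L^2$. Consequently
\begin{equation}\label{eq:lin}
|G(\hat U)-G(U)-\Lambda_U(\hat U-U)|_*\lesssim\|\hat U-U\|_{X^2}.
\end{equation}
From \eqref{eq:ell} and interpolation we also have
\begin{equation}\label{eq:Lam}
\|V\|_{X^3}\lesssim|\Lambda_UV|_*+\|V\|_{X^2}.
\end{equation}

\begin{lem}\label{lem:visc}\leavevmode
\begin{enumerate}
\item[(a)] If $U$ is smooth, then $d\Es(U)[U'']\le C(\sigma,R)$.
\item[(b)] Let $U_n\to U$ in $X^2$, with $\|U_n\|_{X^3}\le R$. Then
$\Es(U)\le\liminf\Es(U_n)$. If also $\limsup\Es(U_n)\le\Es(U)$, then $U_n\to U$ in
$X^3$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $J=|\Lambda_UU'|_*$. By \eqref{eq:Lam},
$\|U''\|_{X^2}\le\|U'\|_{X^3}\lesssim1+J$. Hence $dE^\flat(U)[U'']=O(1+J)$. By
translation invariance and \eqref{eq:lin}, with errors measured in $|\cdot|_*$,
\[
G'=dG(U)[U']=\Lambda_UU'+O(1),\qquad dG(U)[U'']=(\Lambda_UU')'+O(1+J).
\]
Integrating by parts, we find
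\[
d\Es(U)[U'']=-2\langle G',\Lambda_UU'\rangle_*+O(1+J)=-2J^2+O(1+J),
\]
which is bounded above.

(b) Since $U_n\rightharpoonup U$ in $X^3$, we have
$\langle G(U),\Lambda_U(U_n-U)\rangle_*\to0$. By \eqref{eq:lin},
\[
\Es(U_n)=\Es(U)+|\Lambda_U(U_n-U)|_*^2+o(1).
\]
Both claims follow from this and \eqref{eq:Lam}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \S\ref{sec:not}, the data give $U_0=(\vp_0,u_0)\in X^3$, so $\Ec(0)<\infty$. We must
solve \eqref{eq:U} in $C([0,T],X^3)\cap C^1([0,T],X^{3/2})$. Uniqueness in this class
is Proposition~\ref{prop:diff} with $\ep=0$.

By Proposition~\ref{prop:equiv}, there is an $M$ depending only on $\Ec(0)$ with
$\Es(U_0)\le M-2$. Let $C_0=C(M)+1$, with $C(M)$ from Theorem~\ref{thm:ap}, and set
\[
T=1/C_0 .
\]

\step{Step 1: Approximate solutions.}
For $\ep>0$ consider
\begin{equation}\label{eq:heat}
\partial_tU=\cF(U)+\ep U'',\qquad U(0)=U_0 .
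\end{equation}
The heat semigroup maps $X^{r-3/2}$ to $X^r$ with norm $O(1+(\ep t)^{-3/4})$. So the
contraction principle for Duhamel's formula gives a maximal solution
$U^\ep\in C([0,T_\ep),X^3)$, whose norm is unbounded if $T_\ep<\infty$. For $t>0$ the
same formula gains a quarter of a derivative each time it is used. Hence
$U^\ep\in C^1((0,T_\ep),X^r)$ for every $r$.

\step{Step 2: Uniform bounds.}
Suppose that $\Es(U^\ep)\le M$ and $\|U^\ep\|_{X^3}\le R$ on $[0,t_1]$, where
$t_1\le T$. The functional $\Es$ is the sum of a smooth functional and of
$\|\gamma\|_\infty^2$, which is a convex function of a smooth one. So $d\Es(U)[V]$ is
sublinear in $V$. By Theorem~\ref{thm:ap} and Lemma~\ref{lem:visc}(a), the right
derivative of $\Es(U^\ep(t))$ is at most $C(M)+\ep C(\sigma,R)$ for $0<t<t_1$. If $\ep$
is small in terms of $\sigma$ and $R$, it follows that
\begin{equation}\label{eq:Et}
\Es(U^\ep(t))\le\Es(U_0)+C_0t\le M-1\qquad\text{on }[0,t_1].
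\end{equation}
For such $\ep$ we may also assume that $D_t\vp=b'-q+\ep\vp''$ is bounded by $C_0$.
Integration along the flow of $b$ then gives $\|\vp\|_\infty\le\|\vp_0\|_\infty+1$.

The term $\ep U''$ does not increase $\|U\|_2$. So Lemma~\ref{lem:sob} and Gronwall's
inequality give $\|U^\ep\|_{X^3}\le R_0$ on $[0,t_1]$, where $R_0\ge\|U_0\|_{X^3}$
depends on $\sigma$ and $U_0$ but not on $R$. Choose $R=R_0+1$. Both assumed bounds
have now been strictly improved. By continuity, for all small $\ep$ we have $T_\ep>T$,
and \eqref{eq:Et} and $\|U^\ep\|_{X^3}\le R$ hold on $[0,T]$.

\step{Step 3: The limit.}
Since $\|\ep(U^\ep)''\|_{X^1}\le\ep R$, Proposition~\ref{prop:diff} shows that $U^\ep$
converges in $C([0,T],X^1)$ as $\ep\to0$. By interpolation it converges in
$C([0,T],X^{5/2})$. The limit $U$ solves \eqref{eq:U}, lies in $C^1([0,T],X^1)$, and
satisfies $\|U(t)\|_{X^3}\le R$ for every $t$. By \eqref{eq:Et} and
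Lemma~\ref{lem:visc}(b),
\begin{equation}\label{eq:Elim}
\Es(U(t))\le\Es(U_0)+C_0t\le M .
\end{equation}
Proposition~\ref{prop:equiv} gives $\Ec(t)\le C_1$, with $C_1$ depending only on
$\Ec(0)$.

\step{Step 4: Continuity in time.}
We use the classical argument for hyperbolic systems \cite[Chapter 2]{Ma84}. By
\eqref{eq:Elim} and Lemma~\ref{lem:visc}(b), $U(t)\to U_0$ in $X^3$ as $t\downarrow0$.
For $t_0<T$, repeat the construction with data $U(t_0)$. By
Proposition~\ref{prop:diff} the new solution agrees with $U(t_0+\cdot)$, so $U$ is right
continuous in $X^3$ at $t_0$. The first component of $\cF$ is odd in $u$ and the second
is even. Hence $t\mapsto(\vp,-u)(t_0-t)$ also solves \eqref{eq:U}, and left continuity
on $(0,T]$ follows in the same way. Thus $U\in C([0,T],X^3)$ and
$\partial_tU=\cF(U)\in C([0,T],X^{3/2})$.\qed

\section{Appendix}\label{sec:app}

The functions below lie in every $H^r$, up to an additive constant where that makes
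sense. The estimates extend by density, and $C$ denotes a universal constant. The square
function $S$ goes back to Stein \cite{St61}, and the proof of (c) follows Hedberg's
method \cite{He72}.

\begin{prop}\label{prop:S}\leavevmode
\begin{enumerate}
\item[(a)] $|B(f,g)|\le Sf\,Sg$, $\ \|Sf\|_\infty\le\|f'\|_2$ and
$\int B(f,g)=\int f|D|\bar g$. In particular $\|Sf\|_2=\hn f$.
\item[(b)] $\big|\hn{fg}-\|fSg\|_2\big|\le\|gSf\|_2$ and
$|f|Sg\le S(fg)+\|g\|_\infty Sf$.
\item[(c)] $|f|^2\le C\|f\|_2\,Sf$ pointwise.
\item[(d)] If $\mathcal V=v\partial$ or $\mathcal V=\partial_t+v\partial$ with $v$ real,
then
\[
|\mathcal VB(f,g)-B(\mathcal Vf,g)-B(f,\mathcal Vg)|\le3\|v'\|_\infty Sf\,Sg .
\]
\item[(e)] For real $V,f,y$ we have $\int V\,B(f,y)=\int fV|D|y-\int f\,B(V,y)$.
\item[(f)] If $f,g$ are holomorphic up to constants, then
$B(f,g)=i\Pa(f'\bar g)-i\Ph(f\bar g')$.
\end{enumerate}
\end{prop}
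\begin{proof}
The three claims in (a) follow from the Cauchy--Schwarz inequality, from Hardy's
inequality, and from symmetrizing the formula
$|D|f=\frac1\pi\,\mathrm{p.v.}\!\int\Delta f\,(\alpha-\beta)^{-2}d\beta$. Parts (b) and
(e) follow from (a) and $\Delta(fg)=f(\alpha)\Delta g+g(\beta)\Delta f$.

For (c), average $|f(\alpha)|^2\le2|\Delta f|^2+2|f(\beta)|^2$ over
$\beta\in(\alpha,\alpha+\tau)$. This gives
$|f|^2\le4\pi\tau(Sf)^2+2\tau^{-1}\|f\|_2^2$, and we optimize in $\tau$.

For (d), let $\Phi$ be the integrand of $B(f,g)$. Integration by parts gives
\[
v\,\partial\!\int\Phi\,d\beta
=\int\big(v(\alpha)\partial_\alpha+v(\beta)\partial_\beta+v'(\beta)\big)\Phi\,d\beta .
\]
So the difference in (d) equals
$\int\big(v'(\beta)-2\frac{\Delta v}{\alpha-\beta}\big)\Phi\,d\beta$.

For (f), the formula for $|D|$ gives $2B(f,g)=f|D|\bar g+\bar g|D|f-|D|(f\bar g)$. Now
substitute $|D|=i(\Ph-\Pa)\partial$.
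\end{proof}

For holomorphic $h$ we have $\Pa(fh)=-[f,\Pa]h$. The next estimates are mostly applied
in that form.

\begin{prop}
For $j\le2$,
\begin{align}
\hn{[f,\Pa]g}&\le C\|f'\|_2\|g\|_2,\label{eq:C1}\\
\|[f,\Pa]g^{(j)}\|_2&\le C\hn{f^{(j)}}\|g\|_2\qquad(j\ge0),\label{eq:C2}\\
\|[f,\Pa]g^{(j)}\|_2&\le C\|f^{(j)}\|_2\hn g\qquad(j\ge1),\label{eq:C3}\\
\|[f,\Pa]g\|_2&\le C\|f'\|_2\|g\|_1,\label{eq:C4}\\
\|[f,\Pa]g'\|_2&\le C\|f'\|_\infty\|g\|_2.\label{eq:C5}
\end{align}
\end{prop}
\begin{proof}
On the Fourier side, the kernel of $[f,\Pa]$ is bounded by $C|\hat f(\xi-\zeta)|$ and is
supported where $|\xi|+|\zeta|=|\xi-\zeta|$. For a fixed value of $\xi-\zeta$, this
confines $\xi$ to an interval of length $|\xi-\zeta|$. So for $a,e\ge0$ the operator
$|D|^a[f,\Pa]|D|^e$ has Hilbert--Schmidt norm at most $C\||D|^{a+e+1/2}f\|_2$. The
choices $(a,e)=(\frac12,0)$, $(0,j)$ and $(0,j-\frac12)$ give the first three estimates.

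In physical space the kernel is a constant times $\Delta f/(\alpha-\beta)$. So
\eqref{eq:C4} follows from Minkowski's inequality and $\|Sf\|_\infty\le\|f'\|_2$.
Estimate \eqref{eq:C5} is Calder\'on's commutator theorem \cite{Ca65}.
\end{proof}

\end{document}
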